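\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\title{A Short Proof of Exponential Local Search in Bounded-Occurrence MAX-CSP}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Exponential Local Search in MAX-CSP}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Design and analysis of algorithms}
\keywords{local search, all-exp property, valued constraint satisfaction}

\begin{document}
\maketitle

\begin{abstract}
In $(2,2,r)$-MCA (Maximum Constraint Assignment), one maximizes a sum of
unary and binary constraints over variables with $r$ values, where no
variable belongs to more than two constraints. Heimann, Hoang, and Hougardy
recently showed that for $r\ge5$ this problem has the all-exp property: on
suitable instances and from suitable initial assignments, local search that
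changes one variable at a time takes exponentially many steps under every
pivot rule.

We give a much shorter proof, based on a new construction. The variables are
residues modulo $r$, and all constraints are given by one formula. A single
congruence shows that no flip along the way can gain more than one, while the
only reachable local optimum is exponentially better than the initial
assignment. The argument covers all $r\ge5$ at once and needs neither tables
nor a recursive description of the improving sequences.
\end{abstract}

\section{Introduction}

Local search replaces the current solution of an optimization problem by a
better neighboring solution for as long as there is one. If several neighbors
are better, a pivot rule selects one of them. A long run may therefore have
two different causes: the rule may have chosen badly, or there may have been
no short run to choose.

Two standard notions separate these causes. A local search problem has the
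\emph{is-exp property} if, for infinitely many instances $I$ with suitable
initial solutions, some improving sequence to a local optimum has exponential
length. It has the \emph{all-exp property} if the same holds with ``every'' in
place of ``some''. As in~\cite{MDT2010,HHH2026a}, \emph{exponential} means at
least $2^{\sqrt[k]{|I|}}$, where $k$ is a constant and $|I|$ is the encoding
length of~$I$.

This paper concerns $(2,2,r)$-MCA, the weighted MAX-CSP with domain size $r$,
at most two variables per constraint, and at most two constraints per
variable. A step of local search, called a \emph{flip}, gives a new value to
one variable. The constraint graphs consist of paths and cycles, so dynamic
programming finds a global optimum in polynomial time~\cite{DM2013}.
Nevertheless, Heimann, Hoang, and Hougardy~\cite{HHH2026a} proved that no pivot
rule makes local search efficient on these instances.

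\begin{restatable}[Heimann, Hoang, and Hougardy~\cite{HHH2026a}]{theorem}{MainTheorem}
\label{thm:main}
For every $r\ge5$, the problem $(2,2,r)$-MCA with the flip neighborhood has
the all-exp property.
\end{restatable}

Their proof determines the run of local search flip by flip. It specifies two
families of $5\times5$ tables, lists the improving flips in all situations that
arise, defines two mutually recursive flip sequences, and shows by a
simultaneous induction that local search has to follow them. We prove
\cref{thm:main} without following the run. In our instances, it suffices to
check that a flip cannot gain more than one and that local search cannot stop
before it has reached the global optimum.

\subsection{Previous work}

Dumrauf and Monien~\cite{DM2013} obtained the all-exp property for
$(3,2,3)$-, $(2,3,6)$-, and $(6,2,2)$-MCA by means of tight
PLS-reductions~\cite{SY1991}. For $(2,2,2)$-MCA, improving sequences have at
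most quadratic length~\cite{Kaz2020,KCJ2020}, whereas $(2,2,3)$-MCA has the
is-exp property~\cite{KCJ2020}. In a subsequent paper, Heimann, Hoang, and
Hougardy~\cite{HHH2026b} established the all-exp property for $(3,2,2)$- and
$(2,3,2)$-MCA, which leaves $(2,2,3)$ and $(2,2,4)$ as the only open cases.
To our knowledge, the proof in~\cite{HHH2026a} is the only earlier proof of
\cref{thm:main}.

Direct all-exp constructions typically chain gadgets so that each makes its
predecessor work twice. Examples are the instances of Monien and
Tscheuschner~\cite{MT2010} and of Michel and Scott~\cite{MS2023} for Max-Cut
with maximum degree four, and those of Kaznatcheev and
Volgering~\cite{KV2026} for Boolean constraints of pathwidth three. Our
instances also rely on doubling. They share three further features with those
of~\cite{HHH2026a}: the constraint graph is a path with two variables per
doubling, unwanted pairs of values are excluded by giving them weight zero, and
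each improving flip on the way gains exactly one.

Two other ingredients are familiar from different areas. Residues that are kept
close to their neighbors behave like integers; this underlies bounded clocks in
distributed computing~\cite{CFG1992} and the height arguments for recoloring
$3$-colorings~\cite{CHJ2011}. We describe our instances in the language of
chip-firing~\cite{BLS1991}, in which exponentially long games are known on
directed graphs~\cite{Eri1991}. No result from any of these papers is needed in
our proof.

\subsection{Our contributions}

We give a short, self-contained proof of \cref{thm:main} in \cref{sec:proof}.
For all $r\ge5$ and $n\ge1$, it provides an instance with $2n+1$ variables and
$2n+1$ constraints whose constraint graph is a path and whose weights are
nonnegative integers of $O(n)$ bits. Every maximal improving sequence from the
all-zero assignment has length exactly $2^{n+2}-3$.

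The idea is to play the following game on a row of piles with capacities
$1,2,1,2,\dots,1$. A move takes one chip from a pile and fills the preceding
pile, which must be empty; from the first pile, a chip is simply removed. The
number of chips doubles every two piles, so clearing a single chip from the
last pile takes exponentially many moves. A move affects two piles, but it
becomes a single flip if the pile sizes are stored as weighted
\emph{differences} of consecutive variables. The variables then count moves,
and it is enough to count modulo five.

The instances of~\cite{HHH2026a} have the additional feature that their
improving sequence, of length $2^{n+3}-7$, is unique. This is not part of
\cref{thm:main}, and our instances do not share it: they may offer several
improving flips, but the choice does not affect the length.

\section{Preliminaries}
\label{sec:notation}

In $(p,q,r)$-MCA we are given variables with domain $\{0,\dots,r-1\}$ and a set
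of constraints. A constraint is a table that maps the values of at most $p$
variables to an integer weight, and each variable belongs to at most $q$
constraints. The goal is to maximize the total weight $F(x)$ of an
assignment~$x$.

A \emph{flip} replaces the value of one variable by any other value. Its
\emph{gain} is the resulting change of $F$, and it is \emph{improving} if the
gain is positive. A \emph{local optimum} is an assignment without improving
flips, and a sequence of improving flips is \emph{maximal} if it ends in a
local optimum. For an integer $z$, we write $z\bmod r$ for its remainder in
$\{0,\dots,r-1\}$.

\section{The all-exp property for (2,2,r)-MCA}
\label{sec:proof}

We now construct the instances and prove the theorem.

\MainTheorem*

\begin{proof}
Fix $r\ge5$ and let $n\ge1$. The instance $P_n$ has the variables
$x_0,\dots,x_{2n}$; in addition, $x_{2n+1}$ denotes the constant $1$. For
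$0\le i\le 2n$, we define the \emph{capacity} $c_i$ and the \emph{size} $d_i$
of pile $i$ by
\[
  c_i:=\begin{cases}1&\text{if $i$ is even,}\\ 2&\text{if $i$ is odd,}\end{cases}
  \qquad\qquad
  d_i:=(c_i\,x_{i+1}-x_i)\bmod r .
\]
A chip on pile $i$ has the \emph{price} $w_i$, where
\begin{equation}\label{eq:price}
  w_0:=1\qquad\text{and}\qquad w_i:=c_{i-1}w_{i-1}+1\quad\text{for }1\le i\le 2n .
\end{equation}
Thus $w_{2k+2}=2w_{2k}+3$, and the highest price is $L:=w_{2n}=2^{n+2}-3$. The
constraints are
\[
  C_i:=\begin{cases}L-w_id_i&\text{if }d_i\le c_i,\\ 0&\text{otherwise,}\end{cases}
  \qquad\text{for }0\le i\le 2n .
\]
All weights lie in $\{0,\dots,L\}$, since $c_iw_i\le L$ for all $i$. The
constraint $C_i$ depends only on $x_i$ and $x_{i+1}$, so $P_n$ is an instance
of $(2,2,r)$-MCA; see \cref{fig:P2}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
  \draw[thick,gray] (0,0) -- (11,0);
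  \foreach \i/\cc/\ww in {0/1/1, 1/2/2, 2/1/5, 3/2/6, 4/1/13}{
    \node[circle,draw,thick,fill=white] at (2.2*\i,0) {$x_{\i}$};
    \node at (2.2*\i+1.1,0.3) {\small $C_{\i}$};
    \node at (2.2*\i+1.1,-0.45) {\small $c_{\i}=\cc$};
    \node at (2.2*\i+1.1,-0.9) {\small $w_{\i}=\ww$};
  }
  \node[fill=white] at (11,0) {$1$};
\end{tikzpicture}
\caption{The instance $P_2$, with the capacity and the price of each pile. The
rightmost end is the constant $x_5=1$, so $C_4$ is unary.}
\label{fig:P2}
\end{figure}

Call an assignment \emph{admissible} if $d_i\le c_i$ for all $i$, and let
$W:=\sum_i w_id_i$ be the total price of its chips. Then
\[
  F=(2n+1)L-W\quad\text{at admissible assignments,}\qquad
  F\le 2nL\quad\text{at all others.}
\]
We start at the all-zero assignment. It has $d_{2n}=1$ and $d_i=0$ for $i<2n$,
so it is admissible with $W=L$ and $F=2nL$. Improving flips raise $F$ above
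$2nL$. Hence every improving sequence from this start visits only admissible
assignments, and each of its flips decreases~$W$.

\begin{claim}[No shortcuts]\label{cl:gain}
A flip between two admissible assignments changes $W$ by $\pm1$.
\end{claim}

\begin{claimproof}
Suppose that the flip adds $t\not\equiv0\pmod r$ to $x_i$, and let $\delta_j$
be the resulting change of the integer $d_j$. Only $d_i$ and, if $i\ge1$,
$d_{i-1}$ can change. Admissibility gives $|\delta_j|\le c_j$ for all $j$, and
$\delta_i\equiv-t\pmod r$ gives $\delta_i\ne0$. If $i=0$, then $W$ changes by
$w_0\delta_0=\pm1$.

If $i\ge1$, then $\delta_{i-1}\equiv c_{i-1}t\pmod r$, so
$\delta_{i-1}+c_{i-1}\delta_i$ is a multiple of $r$. As the capacities
alternate between $1$ and $2$,
\begin{equation}\label{eq:key}
  |\delta_{i-1}+c_{i-1}\delta_i|\;\le\;c_{i-1}(1+c_i)\;\le\;4\;<\;r .
\end{equation}
Therefore $\delta_{i-1}=-c_{i-1}\delta_i$, and $|\delta_{i-1}|\le c_{i-1}$
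forces $\delta_i=\pm1$. By~\eqref{eq:price}, $W$ changes by
$w_i\delta_i+w_{i-1}\delta_{i-1}=(w_i-c_{i-1}w_{i-1})\,\delta_i=\pm1$.
\end{claimproof}

\begin{claim}[No dead ends]\label{cl:move}
Every admissible assignment with $W>0$ has an improving flip.
\end{claim}

\begin{claimproof}
Take the smallest $i$ with $d_i>0$ and add $1$ to $x_i$ modulo $r$. This lowers
$d_i$ by one and, if $i\ge1$, raises $d_{i-1}$ from $0$ to $c_{i-1}$. The new
assignment is admissible, and by~\eqref{eq:price}, $W$ has decreased by one.
\end{claimproof}

\subparagraph{Length of the sequences.}
Consider any maximal improving sequence from the all-zero assignment. It begins
with $W=L$. By \cref{cl:gain}, each flip lowers $W$ by exactly one, and by
\cref{cl:move}, the sequence ends with $W=0$. Its length is therefore
\[
  L=2^{n+2}-3 .
\]
Finally, $P_n$ consists of $2n+1$ tables, each with at most $r^2$ entries of
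$O(n)$ bits. Hence $|P_n|=O(n^2)$, and $L\ge2^{\sqrt[3]{|P_n|}}$ for all
sufficiently large~$n$.
\end{proof}

\subparagraph{An example.}
In $P_1$ the prices are $1,2,5$. Incrementing $x_2,x_1,x_0,x_1,x_0$ in this
order takes $(d_0,d_1,d_2)$ through
\[
  (0,0,1)\to(0,2,0)\to(1,1,0)\to(0,1,0)\to(1,0,0)\to(0,0,0),
\]
while $W$ counts down from $5$ to $0$.

\subparagraph{The role of five.}
Inequality~\eqref{eq:key} explains both the bound on $r$ and the piles of
capacity one: two adjacent piles of capacity two would turn its bound $4$ into
$6$. For $r=4$ the construction does fail, because putting two chips on a pile
of size two then empties it. Indeed, for $r=4$ and $n\ge2$, incrementing
$x_{2n},x_{2n-1},x_{2n-2},x_{2n-1},x_{2n-2}$ reaches the optimum in five
improving flips. The cases $r=3$ and $r=4$ thus remain open.

\section*{Statement on usage of generative AI}
The construction, the proof, and the text of this paper were produced by an AI
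model. The proof does not rely on any computer calculation.

\end{document}
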